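\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2pc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Proj}{Proj}

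\begin{document}

\title{Constant classes and square-free Gr\"obner degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramkumar proved that square-free Gr\"obner degenerations preserve the pieces $W_0$ and $\Gr_F^0$ of singular cohomology. He deduced that a projective scheme with rational singularities and such a degeneration has $H^i(X,\OO_X)=0$ for $i\geq1$. We give short proofs of both theorems, based on the grading of the Gr\"obner family. Neither proof uses Du Bois singularities, and the second uses no Hodge theory. The method also gives the vanishing for smooth varieties in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$, a homogeneous ideal $I$ in the standard graded ring $S=\KK[x_1,\dots,x_n]$, and a term order with initial ideal $J=\mathrm{in}(I)$. Rescaling the variables by suitable powers of a parameter $t$ moves $\Proj(S/I)$ in a flat projective family $\XX\to\bfA^1$. This family is a product over $\GG_m$, and has fibers $\XX_1=\Proj(S/I)$ and $\XX_0=\Proj(S/J)$.

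\begin{definition}
When $J$ is generated by square-free monomials, we say that $\XX\to\bfA^1$ is a \textbf{square-free Gr\"obner degeneration} and that $\XX_1$ is a \textbf{Herzog} scheme.
\end{definition}

Conca and Varbaro \cite{CV} showed that the local cohomology modules of $S/I$ and $S/J$ then have the same Hilbert functions. A question of theirs became a conjecture of Constantinescu, De Negri and Varbaro \cite{CDNV}, which has the following form in \cite{HTVW}.

\begin{conj}\label{conj}
Every smooth connected Herzog scheme $X$ satisfies $H^i(X,\OO_X)=0$ for $i\geq1$.
\end{conj}

Degree reverse lexicographic orders were treated in \cite{CDNV}, and curves in \cite{HTVW}. Ramkumar settled the conjecture in characteristic $0$ with the next two theorems. Our purpose is to give simpler proofs of them.

\begin{thm}[{\cite[Theorem 1.5]{Ram}}]\label{hodge}
The fibers of a square-free Gr\"obner degeneration $\XX\to\bfA^1$ over $\CC$ are related, for every $i\geq0$, by canonical isomorphisms
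$$
W_0H^i(\XX_0,\QQ)\cong W_0H^i(\XX_1,\QQ)
\quad\text{and}\quad
\Gr_F^0H^i(\XX_0,\CC)\cong\Gr_F^0H^i(\XX_1,\CC).
$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Ram}}]\label{vanishing}
Over a field of characteristic $0$, every Herzog scheme $X$ with rational singularities satisfies $H^i(X,\OO_X)=0$ for $i\geq1$.
\end{thm}

The proofs in \cite{Ram} compute the cohomology of $\XX_0$ by a spectral sequence of mixed Hodge structures, and show that $\XX_0$ is Du Bois. They then apply the Kov\'acs--Schwede theorem that Du Bois singularities deform \cite{KS}, the base change theorem for Du Bois families \cite{DB}, and a specialization map built from the graph of the trivialization. Theorem \ref{vanishing} is obtained from this by reducing to $\CC$ and comparing weights.

We use instead the fact that $H^i(\XX,\OO_\XX)$ is a \emph{graded} $\KK[t]$-module. The cohomology of $\OO_{\XX_0}$ lies in degree zero, and one long exact sequence then gives
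\begin{equation}\label{key}
H^i(\XX,\OO_\XX)=H^i(\XX_1,\OO_{\XX_1})[t].
\end{equation}
Thus each class on $\XX_1$, viewed as a constant class over $\GG_m$, extends across $t=0$. As $t\to0$, the rescaling sends a dense open subset of each component of $\XX_1$ to one point. This forces the class to vanish when the singularities are rational, and proves Theorem \ref{vanishing}. Theorem \ref{hodge} follows from \eqref{key} by a diagram chase, once the family is completed over $\PP^1$. Apart from textbook algebraic geometry, we need only resolution of singularities and, for Theorem \ref{hodge}, basic properties of Deligne's mixed Hodge structures. No result of \cite{CV} or \cite{Ram} is used.

Several ingredients are borrowed. The $\KK[t]$-module structure on the cohomology of a Gr\"obner family is used in \cite{Sba,CV}, and Lemma \ref{SR}(i) is a case of Hochster's formula \cite[Theorem 5.3.8]{BH}. The factorization behind Lemma \ref{alpha} goes back to Du Bois and Jarraud \cite{DBJ}. The open set that flows to a point is a Bia{\l}ynicki-Birula cell \cite{BB}, and the completion over $\PP^1$ is the usual one for test configurations \cite[Section 2]{BHJ}.

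Both proofs are complete by Section \ref{degenerations}. Section \ref{charp} is a supplement, in which we use \eqref{key} to prove Conjecture \ref{conj} over any field. To our knowledge this is new in positive characteristic.

\begin{thm}\label{anychar}
Let $X$ be an integral Herzog scheme over any field. There is a projective birational morphism $\pi:X'\to X$, with $X'$ normal, such that $\pi^*:H^i(X,\OO_X)\to H^i(X',\OO_{X'})$ is zero for $i\geq1$. If $X$ is smooth, or more generally pseudo-rational, then $H^i(X,\OO_X)=0$ for $i\geq1$.
\end{thm}

Finally, Section \ref{examples} uses two plane cubics to show where the hypotheses enter.

\section{Mixed Hodge structures}\label{MHS}

This section collects the Hodge theory needed for Theorem \ref{hodge}. Schemes here are separated and of finite type over $\CC$.

\begin{notation}
For a proper scheme $Y$, put $W^i(Y)=W_0H^i(Y,\QQ)\otimes_\QQ\CC$. The inclusion $\CC\subseteq\OO_{Y^{\mathrm{an}}}$ and GAGA give a functorial map $H^i(Y,\CC)\to H^i(Y,\OO_Y)$. We denote its restriction by
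$$
\alpha_Y:W^i(Y)\longrightarrow H^i(Y,\OO_Y).
$$
\end{notation}

\begin{thm}[{\cite[Theorem 2.3.5]{DelII}, \cite[Sections 8.1--8.3]{DelIII}; see also \cite[Chapter 5]{PS}}]\label{deligne}
Rational cohomology, with or without compact supports, carries a functorial mixed Hodge structure, and $W_0$ is an exact functor on mixed Hodge structures. For $Y$ proper, the following hold.
\begin{enumerate}
\item $W_{-1}H^i(Y,\QQ)=0$, and $W_0H^i(Y,\QQ)$ has type $(0,0)$.
\item Let $Y_\bullet\to Y$ be a proper hypercover by smooth schemes. Then $H^i(Y,\CC)=\mathbb H^i(Y_\bullet,\Omega_{Y_\bullet}^\bullet)$, and $F^p$ is the image of $\mathbb H^i(Y_\bullet,\Omega_{Y_\bullet}^{\geq p})$.
\item The Mayer--Vietoris sequence of a cover of $Y$ by two closed subschemes is an exact sequence of mixed Hodge structures. For $Y'\subseteq Y$ closed, so is
$$
H^i_c(Y\setminus Y',\QQ)\to H^i(Y,\QQ)\to H^i(Y',\QQ)\to H^{i+1}_c(Y\setminus Y',\QQ).
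$$
\item $H^i_c(Y\times\bfA^1,\QQ)\cong H^{i-2}(Y,\QQ)\otimes\QQ(-1)$. In particular, $W_0H^i_c(Y\times\bfA^1,\QQ)=0$.
\end{enumerate}
\end{thm}

The next lemma makes no assumption on singularities. This is what allows us to avoid the Du Bois condition.

\begin{lemma}\label{alpha}
For every proper $Y$, the map $\alpha_Y$ is injective. If it is bijective, then so is the natural map $W^i(Y)\to\Gr_F^0H^i(Y,\CC)$.
\end{lemma}

\begin{proof}
By Theorem \ref{deligne}(ii), $F^0=H^i(Y,\CC)$ and $F^1$ is the kernel of the composition
$$
H^i(Y,\CC)\longrightarrow H^i(Y,\OO_Y)\longrightarrow H^i(Y_\bullet,\OO_{Y_\bullet}).
$$
So $F^1$ contains the kernel $N$ of the first map. By Theorem \ref{deligne}(i), $W^i(Y)\cap F^1=0$, and hence $\alpha_Y$ is injective. If $\alpha_Y$ is onto, then $H^i(Y,\CC)=W^i(Y)+N$, and therefore $H^i(Y,\CC)=W^i(Y)\oplus F^1$.
\end{proof}

\section{Stanley--Reisner schemes}

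We need two properties of the special fiber, and one induction gives both. The second was obtained in \cite[Corollary 3.11]{Ram} from a computation of all the weight-graded pieces.

Let $J\subsetneq S$ be a square-free monomial ideal and $Y=\Proj(S/J)$. The \v Cech complex of $\OO_Y$ for the cover $\{x_j\neq0\}$ is $\ZZ^n$-graded, and so is its cohomology.

\begin{lemma}\label{SR}
For every $i\geq0$,
\begin{enumerate}
\item $H^i(Y,\OO_Y)$ is concentrated in degree $0\in\ZZ^n$;
\item if $\KK=\CC$, then $\alpha_Y:W^i(Y)\to H^i(Y,\OO_Y)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=\mathfrak p_1\cap\dots\cap\mathfrak p_s$, where each $\mathfrak p_l$ is generated by variables, and induct on $s$. If $s=1$, then $Y$ is empty or a projective space. The cohomology of $\OO_Y$ then consists of the constants, so (i) is clear and (ii) follows from Lemma \ref{alpha}.

For $s>1$, let $Y'$ and $Y''$ be defined by $\bigcap_{l<s}\mathfrak p_l$ and $\mathfrak p_s$. Sums of monomial ideals distribute over intersections, so the scheme $Y'\cap Y''$ is defined by $\bigcap_{l<s}(\mathfrak p_l+\mathfrak p_s)$. The induction hypothesis thus applies to $Y'$, $Y''$ and $Y'\cap Y''$. The long exact sequence of
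$$
0\longrightarrow\OO_Y\longrightarrow\OO_{Y'}\oplus\OO_{Y''}\longrightarrow\OO_{Y'\cap Y''}\longrightarrow0
$$
is $\ZZ^n$-graded, which gives (i). Over $\CC$, the inclusion of constants maps the Mayer--Vietoris sequence of $Y=Y'\cup Y''$ to this long exact sequence. The former stays exact after taking $W_0$, by Theorem \ref{deligne}. The five lemma gives (ii).
\end{proof}

\section{Degenerations and constant classes}\label{degenerations}

In this section we prove \eqref{key} and deduce the main theorems. We first recall the construction of the family \cite[Section 15.8]{Eis}.

\begin{notation}\label{setup}
Put $X=\Proj(S/I)$, and let $w\in\mathbb N^n$ be a weight vector with $\mathrm{in}_w(I)=J$. The scheme $\XX\subseteq\PP^{n-1}\times\bfA^1$ is defined by the polynomials
$$
t^{\deg_wf}f(t^{-w_1}x_1,\dots,t^{-w_n}x_n),
$$
where $f$ runs over the nonzero forms in $I$ and $\deg_wf$ is the largest weight of a monomial of $f$. It is flat over $\bfA^1$, and its trivialization is
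\begin{equation}\label{triv}
X\times\GG_m\xrightarrow{\ \sim\ }\XX|_{\GG_m},\qquad
(x,t)\longmapsto([t^{w_1}x_1:\dots:t^{w_n}x_n],t).
\end{equation}
The equations are homogeneous for the \textbf{$w$-grading}, in which $\deg x_j=w_j$ and $\deg t=1$. Through the \v Cech complex of the cover $\{x_j\ne0\}$, this grading passes to the cohomology of $\OO_\XX$, of $\OO_{\XX_0}$ and of $\OO_{\XX|_{\GG_m}}$. Pullback along \eqref{triv} sends a Laurent monomial $x^ut^m$ to $x^ut^{m+w\cdot u}$. Hence, under the identification
\begin{equation}\label{localize}
H^i(\XX,\OO_\XX)[t^{-1}]=H^i(X\times\GG_m,\OO)=H^i(X,\OO_X)[t,t^{-1}],
\end{equation}
the $w$-grading becomes the grading by powers of $t$.

A weight vector satisfies $\mathrm{in}_w(I)=J$ as soon as it selects the leading terms of a Gr\"obner basis, which is a finite set of strict inequalities. When proving a statement about $X$ alone, we may therefore perturb $w$, rescale it and renumber the variables so that $w_1>\dots>w_n$.
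\end{notation}

\begin{prop}\label{constant}
Let $\XX\to\bfA^1$ be a square-free Gr\"obner degeneration over any field. Restriction to $X\times\GG_m$ identifies $H^i(\XX,\OO_\XX)$ with $H^i(X,\OO_X)[t]$. Its degree zero part $H^i(X,\OO_X)$ restricts isomorphically onto $H^i(\XX_0,\OO_{\XX_0})$.
\end{prop}

\begin{proof}
Put $M^i=H^i(\XX,\OO_\XX)$. This is a finitely generated graded $\KK[t]$-module, so $M^i_m=0$ for $m\ll0$. By flatness, $0\to\OO_\XX\xrightarrow{t}\OO_\XX\to\OO_{\XX_0}\to0$ is exact. In $w$-degree $m$, its long exact sequence reads
$$
H^{i-1}(\XX_0,\OO_{\XX_0})_m\longrightarrow M^i_{m-1}\xrightarrow{\ t\ }M^i_m
\longrightarrow H^i(\XX_0,\OO_{\XX_0})_m\longrightarrow M^{i+1}_{m-1}.
$$
By Lemma \ref{SR}(i), $t:M^i_{m-1}\to M^i_m$ is bijective for every $m\neq0$. Therefore $M^i_m=0$ for all $m<0$, and $M^i=M^i_0\otimes_\KK\KK[t]$. Now \eqref{localize} gives $M^i_0=H^i(X,\OO_X)$, and the sequence for $m=0$ gives $M^i_0\xrightarrow{\sim}H^i(\XX_0,\OO_{\XX_0})$.
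\end{proof}

We turn to the main theorems. The two proofs are independent of each other.

\begin{proof}[Proof of Theorem \ref{hodge}]
Glue $\XX$ to $X\times(\PP^1\setminus\{0\})$ along \eqref{triv}. The result is a scheme $Z$, proper over $\PP^1$, with $Z\setminus\XX_0\cong X\times\bfA^1$. The inclusions $\iota_0,\iota_1$ of the fibers over $0$ and $1$ give a commutative diagram
$$
\begin{tikzcd}[column sep=large]
W^i(\XX_0)\arrow[d,"\alpha_{\XX_0}"'] &
W^i(Z)\arrow[l,"\iota_0^*"']\arrow[r,"\iota_1^*"]\arrow[d,"\alpha_Z"] &
W^i(\XX_1)\arrow[d,"\alpha_{\XX_1}"]\\
H^i(\XX_0,\OO_{\XX_0}) &
H^i(Z,\OO_Z)\arrow[l]\arrow[r] &
H^i(\XX_1,\OO_{\XX_1}).
\end{tikzcd}
$$
The top left arrow is bijective by Theorem \ref{deligne}(iii) and (iv), and $\alpha_{\XX_0}$ is bijective by Lemma \ref{SR}(ii).

Write $H=H^i(X,\OO_X)$. By Proposition \ref{constant}, the Mayer--Vietoris sequence for the two open pieces of $Z$ is
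$$
\cdots\longrightarrow H^i(Z,\OO_Z)\longrightarrow H[t]\oplus H[t^{-1}]\longrightarrow H[t,t^{-1}]\longrightarrow\cdots.
$$
The map to $H[t,t^{-1}]$ is onto for every $i$, so $H^i(Z,\OO_Z)=H[t]\cap H[t^{-1}]=H$. By Proposition \ref{constant} again, both bottom arrows of the diagram are bijective.

It follows that $\alpha_Z$ and $\alpha_{\XX_1}\circ\iota_1^*$ are bijective. Since $\alpha_{\XX_1}$ is injective by Lemma \ref{alpha}, every arrow in the diagram is bijective. The top arrows are defined over $\QQ$, so $\iota_1^*(\iota_0^*)^{-1}$ is an isomorphism $W_0H^i(\XX_0,\QQ)\to W_0H^i(\XX_1,\QQ)$. By Lemma \ref{alpha}, $W^i$ is naturally isomorphic to $\Gr_F^0H^i$ for each of $\XX_0$, $Z$ and $\XX_1$. So the same formula defines an isomorphism on $\Gr_F^0$.
\end{proof}

\begin{remark}
Both restrictions factor through $H^i(\XX,\QQ)$. Our isomorphisms are therefore those induced by the specialization map $H^i(\XX_0,\QQ)\xleftarrow{\sim}H^i(\XX,\QQ)\to H^i(\XX_1,\QQ)$ of \cite{Ram}.
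\end{remark}

Recall that, in characteristic $0$, a scheme $Y$ has rational singularities if it is normal and $R\pi_*\OO_{Y'}=\OO_Y$ for one, or equivalently every, resolution $\pi:Y'\to Y$ \cite[Theorem 5.10]{KM}. In that case $Y\times\bfA^1$ has rational singularities too, by flat base change.

\begin{proof}[Proof of Theorem \ref{vanishing}]
Assume $w_1>\dots>w_n$, and let $a\in H^i(X,\OO_X)$ with $i\geq1$. By Proposition \ref{constant}, the constant class $a\otimes1$ on $X\times\GG_m$ extends to a class $\tilde a\in H^i(\XX,\OO_\XX)$. As $X$ is the disjoint union of its irreducible components, it suffices to show that $a|_V=0$ for each component $V$.

Let $x_r$ be the last variable that does not vanish identically on $V$. Then \eqref{triv} restricts to the rational map
$$
\phi:V\times\bfA^1\dashrightarrow\XX,\qquad
(x,t)\longmapsto([t^{w_1-w_r}x_1:\dots:t^{w_{r-1}-w_r}x_{r-1}:x_r:0:\dots:0],t).
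$$
This map is defined wherever $x_r\neq0$, and it sends that dense open subset of $V\times\{0\}$ to a single coordinate point. Let $\Gamma$ be a resolution of the closure of the graph of $\phi$, with projections $p:\Gamma\to\XX$ and $q:\Gamma\to V\times\bfA^1$. Then $q$ is a resolution, so $H^i(\Gamma,\OO_\Gamma)=H^i(V,\OO_V)[t]$ has no $t$-torsion. The classes $p^*\tilde a$ and $q^*(a|_V\otimes1)$ agree after inverting $t$, and hence
$$
p^*\tilde a=q^*(a|_V\otimes1).
$$

Since $V\times\bfA^1$ is normal, $q$ is an isomorphism over the generic point of $V\times\{0\}$. Let $D$ be a resolution of the strict transform of this divisor, and pull the last equality back to $D$. The left side becomes zero, because $D$ maps to a point of $\XX$ and $i\geq1$. The right side becomes the pullback of $a|_V$ along the resolution $D\to V$. As $V$ has rational singularities, $a|_V=0$.
\end{proof}

We end the section with a more general class of degenerations, where no grading is available.

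\begin{remark}
In \cite[Theorem 4.5]{Ram}, both theorems are extended to flat projective families $\XX\to\bfA^1$ that are trivial over $\GG_m$ and whose special fiber is defined by a square-free monomial ideal in a weighted projective space. Our diagram recovers this when combined with the Nakayama and homotopy step from the proof of \cite[Proposition 4.2]{Ram}.

Work over $\CC$. The proof of Lemma \ref{SR}(ii) and the construction of $Z$ are unchanged. For $b\in\CC$, let $\beta_b:W^i(Z)\to H^i(\XX_b,\OO_{\XX_b})$ be the natural map, which factors through $M^i=H^i(\XX,\OO_\XX)$. As before, $\beta_0$ is bijective for every $i$. The long exact sequence then shows that $t$ is a nonzerodivisor on $M^i$ and that $M^i/tM^i=H^i(\XX_0,\OO_{\XX_0})$. By \eqref{localize}, $M^i$ is free. The determinant of $W^i(Z)\otimes\CC[t]\to M^i$ is nonzero at $0$, so $\beta_b$ is bijective for some $b\neq0$. The inclusions of $\XX_1\times\{b\}$ and $\XX_1\times\{1\}$ in $Z$ are homotopic, so $\beta_1$ is bijective.

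By Lemma \ref{alpha}, $\alpha_{\XX_1}$ and $\iota_1^*:W^i(Z)\to W^i(\XX_1)$ are now bijective, and $W^i=\Gr_F^0H^i$ on both fibers. This gives the two isomorphisms. For $i\geq1$ we have $W^i=0$ on a resolution of $\XX_1$, by purity. Hence $H^i(\XX_1,\OO_{\XX_1})$ pulls back to zero there, and it vanishes if $\XX_1$ has rational singularities. For another field of characteristic $0$, descend the data to a finitely generated subfield and embed it in $\CC$.
\end{remark}

\section{Arbitrary characteristic}\label{charp}

Without resolution of singularities, we carry out the contraction to a point directly on \v Cech cocycles.

A normal Cohen--Macaulay variety $X$ is \textbf{pseudo-rational} if the trace $\pi_*\omega_{X'}\to\omega_X$ is an isomorphism for every proper birational $\pi:X'\to X$ with $X'$ normal \cite[Section 2]{LT}. Regular varieties are pseudo-rational \cite[Section 4]{LT}, and so are $F$-rational ones \cite{Smi}. For such $X$ and $\pi$, with $d=\dim X$, the map $\omega_X[d]=\pi_*\omega_{X'}[d]\to R\pi_*\omega_{X'}^\bullet$ is a section of the trace. By Grothendieck duality $\OO_X\to R\pi_*\OO_{X'}$ splits, so $\pi^*$ is injective on $H^i(X,\OO_X)$. It therefore suffices to prove the first assertion of Theorem \ref{anychar}.

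\begin{proof}[Proof of Theorem \ref{anychar}]
The ideal $I$ is radical because $J$ is, and hence it is prime. Deleting a variable that lies in $I$ leaves the initial ideal square-free. So we may assume that no $x_j$ vanishes on $X$, and that $w_1>\dots>w_n$. For nonempty $\sigma\subseteq\{1,\dots,n\}$, let $U_\sigma\subseteq X$ be the open set where $x_j\neq0$ for all $j\in\sigma$, and put
$$
C_\sigma=\Big\{u\in\ZZ^n:\ \sum_j u_j=0,\ \ u_j\geq0\text{ for }j\notin\sigma,\ \ w\cdot u\leq0\Big\},
\qquad A_\sigma=\KK[x^u:u\in C_\sigma]\subseteq\KK(X).
$$
On the corresponding chart of $\XX$, the functions of $w$-degree zero are spanned by the $x^ut^{-w\cdot u}$ with $u\in C_\sigma$. By Proposition \ref{constant}, every $a\in H^i(X,\OO_X)$ is thus represented by a \v Cech cocycle $c=(c_\sigma)_{|\sigma|=i+1}$ with $c_\sigma\in A_\sigma$.

By Gordan's lemma, each monoid $C_\sigma$ has a finite set of generators. Let $g_1,\dots,g_N\in\KK(X)$ be the monomials given by all these generators. Let $X'$ be the normalized closure of the graph of $(g_1,\dots,g_N):X\dashrightarrow(\PP^1)^N$, with projection $\pi$ to $X$. The sets
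$$
V_\sigma=\{y\in X':A_\sigma\subseteq\OO_{X',y}\}
$$
are open, contain $\pi^{-1}U_\sigma$, and shrink as $\sigma$ grows. Moreover $V_{\{n\}}=X'$, since $C_{\{n\}}=\{0\}$.

We claim that the simplicial complex $K_y=\{\sigma:y\in V_\sigma\}$ is contractible for each $y\in X'$. Choose a valuation $\nu:\KK(X)^*\to\ZZ$ with center $y$ \cite[Tag 00PH]{Stacks}, taking $\nu=0$ if $y$ is the generic point. Put $v_j=\nu(x_j/x_n)$. One of $g_l$ and $g_l^{-1}$ is regular at $y$, so $g_l\in\OO_{X',y}$ if and only if $\nu(g_l)\geq0$. Hence $\sigma\in K_y$ if and only if $v\cdot u\geq0$ for all $u\in C_\sigma$. By Farkas' lemma, this means that
$$
v+sw=\lambda(1,\dots,1)+\sum_{j\notin\sigma}\mu_je_j
$$
for some real $\lambda$ and some $s,\mu_j\geq0$. In other words, $K_y$ is the union over $s\geq0$ of the simplices
$$
F_s=\{j: v_j+sw_j\text{ is minimal}\}.
$$
Let $s_0=0$, and let $s_1<\dots<s_m$ be the positive break points of $s\mapsto\min_j(v_j+sw_j)$. The slopes $w_j$ are distinct, so $F_s$ is a single vertex for all other $s$. For each $j$, the set of $s$ with $j\in F_s$ is closed and convex. Therefore $K_y$ is the union of the simplices $F_{s_0},\dots,F_{s_m}$, and each after the first meets the union of its predecessors in exactly one vertex. This proves the claim.

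For $V\subseteq X'$ open, let $\ZZ_V$ be the constant sheaf on $V$ extended by zero, so that $\operatorname{Hom}(\ZZ_V,\OO_{X'})=\OO_{X'}(V)$. The sheaves $\mathscr L_k=\bigoplus_{|\sigma|=k+1}\ZZ_{V_\sigma}$ form a complex under the simplicial boundary. Its stalk at $y$ is the chain complex of $K_y$, so $\mathscr L_\bullet$ resolves $\ZZ_{X'}$. Each $c_\sigma$ is regular on $V_\sigma$, and the cocycle identity holds in $\KK(X)$. Thus $c$ defines a map of complexes $\mathscr L_\bullet\to\OO_{X'}[i]$, and hence a class in
$$
\operatorname{Ext}^i(\ZZ_{X'},\OO_{X'})=H^i(X',\OO_{X'}).
$$
This class can be computed on any subcomplex of $\mathscr L_\bullet$ that also resolves $\ZZ_{X'}$. The sheaves $\ZZ_{\pi^{-1}U_\sigma}$ form one such subcomplex, the \v Cech resolution, and it gives $\pi^*a$. The summand $\ZZ_{V_{\{n\}}}=\ZZ_{X'}$ of $\mathscr L_0$ is another, and it gives $0$ when $i\geq1$. So $\pi^*a=0$.
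\end{proof}

\begin{remark}
Suppose that $X=\Proj(S/I)$ is smooth and connected and that $J$ is square-free. By Theorem \ref{anychar} and \cite[Remark 1.3 and Proposition 2.1]{HTVW}, the rings $S/I$ and $S/J$ are Cohen--Macaulay with negative $a$-invariant, and $S/I$ is $F$-rational in positive characteristic.
\end{remark}

\section{Examples}\label{examples}

Let $X=V(f)\subseteq\PP^2_\CC$ be a cubic. Take the lexicographic order with $x_1>x_2>x_3$, and a weight vector for it with $w_1>w_2>w_3$. The ideal sequence of $\XX$ identifies $H^1(\XX,\OO_\XX)$ with $H^2(\PP^2\times\bfA^1,\OO(-3))$. So this module is free of rank one, generated in $w$-degree
$$
m=\deg_wf-w_1-w_2-w_3.
$$

\begin{example}
The nodal cubic $f=x_1x_2x_3+x_2^3+x_3^3$, considered in \cite{CDNV,Ram}, has $J=(x_1x_2x_3)$ and $m=0$. The constant classes extend, as Proposition \ref{constant} predicts. The group $H^1(X,\OO_X)\cong\CC$ pulls back to zero on the normalization $\PP^1$, in agreement with Theorem \ref{anychar}. It need not vanish on $X$ itself, because the node is not a rational singularity.
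\end{example}

\begin{example}
The Fermat cubic $f=x_1^3+x_2^3+x_3^3$ has $J=(x_1^3)$ and $m=2w_1-w_2-w_3>0$. Now $H^1(\XX,\OO_\XX)=t^mH^1(X,\OO_X)[t]$, so no nonzero constant class extends across $t=0$. The conclusions of both main theorems fail: $X$ is smooth of genus one, while $\XX_0$ is supported on a line and $H^1(\XX_0,\CC)=0$.
\end{example}

\begin{thebibliography}{CDNV20}

\bibitem[BB73]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BHJ17]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[BH93]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CV20]{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

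\bibitem[CDNV20]{CDNV} A. Constantinescu, E. De Negri and M. Varbaro, \emph{Singularities and radical initial ideals}, Bull. Lond. Math. Soc. \textbf{52} (2020), 674--686.

\bibitem[Del71]{DelII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{DelIII} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DB81]{DB} P. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[DBJ74]{DBJ} P. Du Bois and P. Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

\bibitem[Eis95]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

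\bibitem[HTVW25]{HTVW} H. Huang, Y. Tarasova, M. Varbaro and E. Witt, \emph{Smooth Herzog projective curves}, arXiv:2512.00584.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KS16]{KS} S. Kov\'acs and K. Schwede, \emph{Du Bois singularities deform}, in Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. \textbf{70}, 2016.

\bibitem[LT81]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[PS08]{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Ram26]{Ram} R. Ramkumar, \emph{Hodge theory and Gr\"obner degenerations}, arXiv:2610.34641.

\bibitem[Sba01]{Sba} E. Sbarra, \emph{Upper bounds for local cohomology for rings with given Hilbert function}, Comm. Algebra \textbf{29} (2001), 5383--5409.

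\bibitem[Smi97]{Smi} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
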